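\documentclass[letterpaper,10pt]{article}

\usepackage[letterpaper,left=1in,right=1in,top=1.5in,bottom=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\K}{\mathrm{K}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Lo}{\mathrm{L}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Lscr}{\mathcal{L}}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
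\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Reduced Whitehead groups and derived categories\\ in cohomological dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We show that, for function fields of cohomological dimension at most three and away from the characteristic, the group $\SK_1$ of a central simple algebra is determined by the $G$-theory spectrum of any order in it. This proves Suslin's vanishing conjecture for two families, with no restriction on index or exponent: Brauer classes trivial at the origin on elliptic curves over arbitrary fields of cohomological dimension two, and the function skew fields of noncommutative projective three-spaces that are finite over their centers.

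\paragraph{Mathematics Subject Classification 2020.}
Primary: 16K20, 19B99, 19D50. Secondary: 14F08, 14F22, 16S38.
\end{abstract}

\section{Introduction}\label{sec:intro}

The reduced Whitehead group of a central simple algebra $A$ over a field $F$ is
$$\SK_1(A)=\ker\left(\Nrd:\K_1(A)\rightarrow F^\times\right).$$
It depends only on the Brauer class of $A$ and is killed by the index. It vanishes if the index is squarefree~\cite{wang}, or if $F$ is perfect of cohomological dimension at most $2$~\cite{merkurjev-suslin,yanchevskii}. Platonov~\cite{platonov} found nonzero examples in cohomological dimension $4$. Suslin's conjecture predicts that
$$\SK_1(A)=0\quad\text{whenever}\quad\cd F\leq 3.$$
It originates in~\cite{suslin-sk1}; see~\cite{lau} for this formulation. It is distinct from Suslin's conjecture on the generic element of $\SK_1$. Rost and Merkurjev proved it in index $4$~\cite{merkurjev}. The results that we know in larger index use the arithmetic of special fields, such as henselian fields~\cite{soman} or function fields of $p$-adic curves~\cite{bhaskhar}. See~\cite{matsukawa} for recent work on reduced norms over global and higher local fields.

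Fix a prime $\ell$. All fields have characteristic different from $\ell$. Let $\Lo$ be Bousfield localization of spectra at $\ell$-local complex $K$-theory, and set
$$\delta Z=\fib\left(Z_{(\ell)}\rightarrow\Lo Z\right)$$
for a spectrum $Z$. The localization $\Lo$ is smashing and does not change rational homotopy groups~\cite{bousfield}. Hence $\delta$ preserves colimits, and the homotopy groups of $\delta Z$ are $\ell$-primary torsion. A variety is an integral separated scheme of finite type over a field. An \emph{order} on a variety $X$ is a coherent $\Oscr_X$-algebra $\Ascr$ whose generic fiber is central simple over the function field. We write $\G(X,\Ascr)$ for the $K$-theory spectrum of coherent right $\Ascr$-modules and $\Db(X,\Ascr)$ for their bounded derived dg category.

There are three main results. The first, Theorem~\ref{thm:comparison}, says that if $\cd_\ell k+\dim X\leq 3$ and $\Ascr$ is an order on a $k$-variety $X$ with generic fiber $A$, then
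$$\SK_1(A)_{(\ell)}\cong\pi_1\delta\G(X,\Ascr).$$
In particular, the left side is an invariant of $\Db(X,\Ascr)$, even though derived equivalences need not respect generic points. The second, Theorem~\ref{thm:elliptic}, concerns an elliptic curve $E$ over any field $k$ with $\cd_\ell k\leq 2$. It proves the $\ell$-part of Suslin's conjecture for every class in the summand $\Hh^1(k,E)$ of $\Br(E)$. The third, Theorem~\ref{thm:projective}, proves it for the function skew fields of noncommutative projective spaces, including those of the four-dimensional Sklyanin algebras at points of finite order. We do not prove the conjecture in general. Question~\ref{q:constant} records what remains to be done for Azumaya algebras on elliptic curves.

The comparison of $\K_1(A)$ with \'etale $K$-theory was studied by Kahn and Levine~\cite{kahn-levine}. The idea of extracting a derived invariant of a function field from the failure of \'etale descent appears in work of Addington and Elmanto~\cite{addington-elmanto}. They apply it to the top unramified cohomology of complex varieties. The derived equivalence in Section~\ref{sec:elliptic} goes back to C\u{a}ld\u{a}raru~\cite{caldararu} and Antieau, Krashen and Ward~\cite{akw}.

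\section{Comparison of $\SK_1$ and $G$-theory}\label{sec:comparison}

We use three known theorems. The first is the Quillen--Lichtenbaum theorem for fields, a consequence of the norm residue theorem; see~\cite{rosenschon-ostvaer}. The integral form below is~\cite[Theorem~1.2]{clausen-mathew}. It is stated there for Selmer $K$-theory, which agrees $\ell$-locally with $\Lo\K$ when $\ell$ is invertible.

\begin{theorem}\label{thm:ql}
If $F$ is a field with $\cd_\ell F=d<\infty$, then $\K_n(F)_{(\ell)}\rightarrow\pi_n\Lo\K(F)$ is bijective for $n\geq\max(d-2,0)$.
\end{theorem}

The second extends Thomason's descent theorem~\cite{thomason} to noncommutative coefficients.

\begin{theorem}[Clausen--Mathew {\cite[Theorem~7.14]{clausen-mathew}}]\label{thm:descent}
Let $F$ be a field with $\cd_\ell F<\infty$. A localizing invariant of $F$-linear dg categories with values in $\Lo$-local spectra restricts to a Postnikov complete sheaf on the small \'etale site of $F$.
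\end{theorem}

The third is the case of Severi--Brauer varieties of a theorem on homogeneous spaces.

\begin{theorem}[Izquierdo--Lucchini Arteche~\cite{ila}]\label{thm:norms}
Let $F$ be a perfect field with $\cd F\leq q+1$ and let $A$ be a central simple $F$-algebra. The Milnor $K$-group $\K_q^{\mathrm{M}}(F)$ is generated by norms from finite extensions of $F$ that split $A$.
\end{theorem}

For a central simple $F$-algebra $A$ and a field extension $M/F$, write $A_M=A\otimes_FM$. If $M/F$ is finite, then extension followed by restriction of scalars,
$$\K(A)\rightarrow\K(A_M)\rightarrow\K(A),$$
is multiplication by $[M:F]$. Let $F'$ be the perfect closure of the fixed field of an $\ell$-Sylow subgroup of the absolute Galois group of $F$. Then $\cd F'=\cd_\ell F$, and $F'$ is a union of finite extensions of $F$ of degree prime to $\ell$. Both $\K$ and $\Lo$ commute with filtered colimits. Therefore each of the groups
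\begin{equation}\label{eq:groups}
\pi_n\Lo\K(A),\qquad\pi_n\delta\K(A),\qquad\operatorname{coker}\left(\K_n(A)_{(\ell)}\rightarrow\pi_n\Lo\K(A)\right)
\end{equation}
injects into the corresponding group for $A_{F'}$. We write $F_s$ for a separable closure of $F$, put $A_s=A_{F_s}$, and denote by $\rho$ any map induced by $A\rightarrow A_s$.

\begin{lemma}\label{lem:kernel}
Let $F$ be perfect with $\cd F\leq 3$ and let $A$ be a central simple $F$-algebra. The kernel $N(A)$ of
$$\rho:\pi_2(\Lo\K(A)/\ell)\rightarrow\pi_2(\Lo\K(A_s)/\ell)$$
is contained in the image of $\K_2(A)$.
\end{lemma}

\begin{proof}
Suppose first that $A$ is split. By Morita invariance and Theorem~\ref{thm:ql}, there is an exact sequence
$$0\rightarrow\K_2(F)/\ell\rightarrow\pi_2(\Lo\K(A)/\ell)\rightarrow\mu_\ell(F)\rightarrow 0.$$
Since $\mu_\ell(F)$ injects into $\mu_\ell(F_s)$, the lemma holds in this case.

In general, apply Theorem~\ref{thm:descent} to $\Cscr\mapsto\Lo\K(\Cscr\otimes_FA)/\ell$. The stalk of the resulting sheaf is $\Lo\K(A_s)/\ell$. An $F_s$-linear Morita equivalence between $A_s$ and $F_s$ is unique up to isomorphism, so it induces Galois equivariant isomorphisms on homotopy groups. By Suslin's computation of $\K(F_s)/\ell$~\cite{suslin-local}, the homotopy sheaves are $\mu_\ell^{\otimes j}$ in degree $2j$ and zero in odd degrees. We obtain a strongly convergent spectral sequence
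$$\Hh^i(F,\mu_\ell^{\otimes j})\Longrightarrow\pi_{2j-i}(\Lo\K(A)/\ell),$$
concentrated in $0\leq i\leq 3$. In total degree $2$ only $i=0$ and $i=2$ occur, and the edge map to the term with $i=0$ is $\rho$. No differential enters or leaves the term with $i=2$. Thus,
\begin{equation}\label{eq:kernel}
N(A)\cong\Hh^2(F,\mu_\ell^{\otimes 2}).
\end{equation}

Let $M/F$ be finite. Restriction of scalars maps the pushforward to $\Spec F$ of the sheaf for $A_M$ to the sheaf for $A$. On the homotopy groups of stalks this is the sum map
$$\bigoplus_{M\rightarrow F_s}\mu_\ell^{\otimes j}\rightarrow\mu_\ell^{\otimes j}.$$
Hence~\eqref{eq:kernel} identifies the transfer $N(A_M)\rightarrow N(A)$ with corestriction. The Galois symbol $\K_2(F)\rightarrow\Hh^2(F,\mu_\ell^{\otimes 2})$ is surjective~\cite{merkurjev-suslin} and commutes with norms. Theorem~\ref{thm:norms} with $q=2$ now shows that $N(A)$ is generated by the transfers of the groups $N(A_M)$, where $M$ splits $A$. By the split case these groups come from $\K_2(A_M)$, so their transfers come from $\K_2(A)$.
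\end{proof}

\begin{lemma}\label{lem:low}
Let $A$ be a central simple algebra over a field $F$ with $\cd_\ell F\leq 3$.
\begin{enumerate}
\item[{\rm (i)}] The map $\K_2(A)_{(\ell)}\rightarrow\pi_2\Lo\K(A)$ is surjective.
\item[{\rm (ii)}] The map $\rho:\pi_1\Lo\K(A)\rightarrow\pi_1\Lo\K(A_s)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By the injectivity noted in~\eqref{eq:groups}, we may replace $F$ with $F'$, so that Lemma~\ref{lem:kernel} applies. Consider the exact sequence
$$0\rightarrow(\pi_2\Lo\K(A))/\ell\rightarrow\pi_2(\Lo\K(A)/\ell)\xrightarrow{\partial}(\pi_1\Lo\K(A))[\ell]\rightarrow 0.$$
For $A_s$ the first term is $\K_2(F_s)/\ell=0$, by Theorem~\ref{thm:ql}. For $A$ the first term therefore lies in $N(A)$, and so it comes from $\K_2(A)$. This says that the cokernel $Q$ of the map in (i) satisfies $Q=\ell Q$. The corresponding cokernel over a finite splitting field $M$ is zero by Theorem~\ref{thm:ql}, so $[M:F]$ kills $Q$. Since $Q$ is a $\ZZ_{(\ell)}$-module, it vanishes.

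An element in the kernel of the map in (ii) dies over a finite extension of $F$ and is therefore torsion. So it suffices to show that $y=0$ whenever $\rho(y)=0$ and $\ell y=0$. Write $y=\partial z$. As $\partial$ is injective for $A_s$, we have $z\in N(A)$. Then $z$ comes from $\K_2(A)$, and $y=\partial z=0$.
\end{proof}

\begin{proposition}\label{prop:fields}
Let $A$ be a central simple algebra over a field $F$.
\begin{enumerate}
\item[{\rm (i)}] If $\cd_\ell F\leq 3$, then $\pi_1\delta\K(A)\cong\SK_1(A)_{(\ell)}$.
\item[{\rm (ii)}] If $\cd_\ell F\leq 2$, then $\pi_0\delta\K(A)=\pi_1\delta\K(A)=0$.
\item[{\rm (iii)}] If $\cd_\ell F\leq 4$, then $\pi_1\delta\K(F)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $\cd_\ell F\leq 3$. The group $\pi_0\delta\K(A)$ is torsion, so it maps trivially to $\K_0(A)_{(\ell)}\cong\ZZ_{(\ell)}$. Together with Lemma~\ref{lem:low}(i), this gives an exact sequence
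$$0\rightarrow\pi_1\delta\K(A)\rightarrow\K_1(A)_{(\ell)}\rightarrow\pi_1\Lo\K(A)\rightarrow\pi_0\delta\K(A)\rightarrow 0.$$
By Lemma~\ref{lem:low}(ii) and Theorem~\ref{thm:ql}, the group $\pi_1\Lo\K(A)$ embeds in the Galois invariants of $\K_1(A_s)_{(\ell)}\cong(F_s^\times)_{(\ell)}$. These invariants are $(F^\times)_{(\ell)}$, and the composite map from $\K_1(A)_{(\ell)}$ is the reduced norm. This proves (i) and shows that $\pi_0\delta\K(A)$ embeds in $(F^\times/\Nrd A^\times)_{(\ell)}$.

For (ii) we may again replace $F$ with $F'$. Norms from splitting fields are reduced norms. Hence Theorem~\ref{thm:norms} with $q=1$ shows that the reduced norm is surjective for every central simple algebra over every finite extension of $F$. In particular, $\pi_0\delta\K(A)=0$. Yanchevski\u{\i}'s theorem~\cite{yanchevskii} says that $\SK_1$ vanishes over any field with this surjectivity property, so $\pi_1\delta\K(A)=0$ by (i).

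For (iii), Theorem~\ref{thm:ql} shows that $\K_2(F)_{(\ell)}\rightarrow\pi_2\Lo\K(F)$ is surjective. The map $\K_1(F)_{(\ell)}\rightarrow\pi_1\Lo\K(F)$ is injective, because its composite with $\rho$ is the inclusion $(F^\times)_{(\ell)}\subseteq(F_s^\times)_{(\ell)}$.
\end{proof}

The next lemma passes from fields to abelian categories. We say that a division ring \emph{has dimension at most $d$} if it is finite-dimensional over its center $F$ and $\cd_\ell F\leq d$.

\begin{lemma}\label{lem:filtration}
Let $\Mscr$ be a small abelian category with Serre subcategories
$$0=\Mscr_{-1}\subseteq\Mscr_0\subseteq\cdots\subseteq\Mscr_r=\Mscr$$
such that all objects of each $\Mscr_i/\Mscr_{i-1}$ have finite length. Suppose that the endomorphism rings of the simple objects of $\Mscr_i/\Mscr_{i-1}$ have dimension at most $2$ for $i<r$, and at most $3$ for $i=r$. Then,
$$\pi_1\delta\K(\Mscr)\cong\bigoplus_S\SK_1(\End(S))_{(\ell)},$$
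where $S$ ranges over the isomorphism classes of simple objects of $\Mscr_r/\Mscr_{r-1}$.
\end{lemma}

\begin{proof}
Quillen's localization and d\'evissage theorems~\cite[Section~5]{quillen} give cofiber sequences
$$\K(\Mscr_{i-1})\rightarrow\K(\Mscr_i)\rightarrow\bigoplus_S\K(\End(S)),$$
with the sum over the simple objects of $\Mscr_i/\Mscr_{i-1}$. The functor $\delta$ preserves cofiber sequences and direct sums. By Proposition~\ref{prop:fields}(ii) and induction on $i$, both $\pi_0$ and $\pi_1$ of $\delta\K(\Mscr_{r-1})$ vanish. The sequence for $i=r$ and Proposition~\ref{prop:fields}(i) finish the proof.
\end{proof}

\begin{theorem}\label{thm:comparison}
Let $X$ be a variety over a field $k$ with $\cd_\ell k+\dim X\leq 3$. If $\Ascr$ is an order on $X$ with generic fiber $A$, then
$$\SK_1(A)_{(\ell)}\cong\pi_1\delta\G(X,\Ascr).$$
\end{theorem}

\begin{proof}
Let $\Mscr_i$ be the category of coherent $\Ascr$-modules with support of dimension at most $i$. The quotient $\Mscr_i/\Mscr_{i-1}$ is the direct sum, over the points $x\in X$ of dimension $i$, of the categories of finite length modules over the stalks $\Ascr_x$. A simple $\Ascr_x$-module is killed by the maximal ideal of $\Oscr_{X,x}$, by Nakayama's lemma. Its endomorphism ring is thus a finite-dimensional algebra over the residue field $k(x)$. The center of this ring has $\ell$-cohomological dimension at most $\cd_\ell k+i$. For $i=\dim X$ there is one simple object, and its endomorphism ring is the division algebra Brauer equivalent to $A$. Now apply Lemma~\ref{lem:filtration}.
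\end{proof}

\begin{corollary}\label{cor:derived}
Let $X$, $\Ascr$ and $A$ be as in Theorem~\ref{thm:comparison}, and let $Y$ be another $k$-variety.
\begin{enumerate}
\item[{\rm (i)}] Suppose that $\cd_\ell k+\dim Y\leq 3$ and that $\Bscr$ is an order on $Y$ with generic fiber $B$. If $\Db(X,\Ascr)\simeq\Db(Y,\Bscr)$, then $\SK_1(A)_{(\ell)}\cong\SK_1(B)_{(\ell)}$.
\item[{\rm (ii)}] If $\cd_\ell k+\dim Y\leq 4$ and $\Db(X,\Ascr)$ is an admissible subcategory of $\Db(Y)$, then $\SK_1(A)_{(\ell)}=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The spectrum $\G(X,\Ascr)$ is the connective $K$-theory of $\Db(X,\Ascr)$, which proves (i). In (ii) it is a retract of $\G(Y)$. The latter has a finite filtration whose quotients are sums of the spectra $\K(k(y))$ for $y\in Y$. So $\pi_1\delta\G(Y)=0$ by Proposition~\ref{prop:fields}(iii).
\end{proof}

\begin{remark}
For a smooth projective complex variety, Addington and Elmanto recover the top unramified cohomology from the highest degree in which $K$-theory with finite coefficients fails to satisfy \'etale descent. They deduce its derived invariance~\cite[Corollary~1.7]{addington-elmanto}. Corollary~\ref{cor:derived}(i) is a counterpart for orders. The group that it concerns lies in a degree where there is no contribution from commutative varieties of the same dimension, or even of one more.
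\end{remark}

\section{Suslin's conjecture for elliptic curves}\label{sec:elliptic}

A curve of genus one is assumed to be smooth, projective and geometrically connected. If $\Ascr$ is an Azumaya algebra on such a curve and $e$ is a closed point, we write $\Ascr(e)$ for the fiber at $e$. The following equivalence is essentially that of~\cite{caldararu,akw}. We include a proof in order to keep track of the constant algebra.

\begin{proposition}\label{prop:fourier}
Let $E$ be a curve of genus one over a field $k$, let $e\in E(k)$, and let $\Ascr$ be an Azumaya algebra on $E$. Put $B=\Ascr(e)$. There is a curve $C$ of genus one over $k$ such that
$$\Db(C,B\otimes_k\Oscr_C)\simeq\Db(E,\Ascr).$$
\end{proposition}

\begin{proof}
Let $\Ascr'=\Ascr\otimes_kB^{\op}$ and let $n$ be its degree. The algebra $\Ascr'(e)$ is split, so it has a right module $V$ of dimension $n$. For a $k$-scheme $T$, consider pairs $(M,\varphi)$ of the following kind. First, $M$ is a right $\Ascr'$-module on $E\times T$ that is locally free of rank $n$ over $\Oscr_{E\times T}$. Second, $\varphi$ is an isomorphism of modules $M|_{e\times T}\cong V\otimes_k\Oscr_T$. The automorphism group of $M$ is $\Oscr(T)^\times$, so the pairs have no nontrivial automorphisms. Their isomorphism classes therefore form an \'etale sheaf $P$.

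The Brauer group of a proper curve over a separably closed field is zero~\cite[Corollaire~5.8]{grothendieck}. Choose a finite Galois extension $k'/k$ that splits $\Ascr$, and hence also $B$. The two splittings give an $\Ascr'$-module $W$ on $E_{k'}$ that is locally free of rank $n$. After choosing $W(e)\cong V\otimes_kk'$, the assignment $\Lscr\mapsto\Lscr\otimes W$ identifies the rigidified Picard functor of $E_{k'}$ with $P_{k'}$. Let $C\subseteq P$ be the subsheaf of pairs for which $M$ has degree $\deg W$ on every geometric fiber. Since
$$\deg(\Lscr\otimes W)=\deg W+n\deg\Lscr,$$
we have $C_{k'}\cong\Pic^0_{E_{k'}}$. By Galois descent, $C$ is represented by a curve of genus one.

The universal module $\Pscr$ on $E\times C$ is a $(B,\Ascr)$-bimodule. With $p$ and $q$ the projections to $E$ and $C$, define
$$\Phi:\Perf(C,B\otimes_k\Oscr_C)\rightarrow\Perf(E,\Ascr),\qquad N\mapsto\mathrm{R}p_*(q^*N\otimes_{B\otimes\Oscr}\Pscr).$$
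These are the bounded derived categories in the statement, because the curves are regular. Over $k'$, the chosen Morita equivalences turn $\Phi$ into the integral functor of the Poincar\'e bundle, which is an equivalence~\cite{mukai}. Morphism complexes commute with extension of scalars, so $\Phi$ is fully faithful. Every object $N'$ of the target is a direct summand of $N'\otimes_kk'$, regarded as an object over $k$. The latter is in the image of $\Phi$, since $\Phi$ commutes with restriction of scalars. As the source is idempotent complete, $\Phi$ is essentially surjective.
\end{proof}

We can now prove the main vanishing theorem.

\begin{theorem}\label{thm:elliptic}
Let $k$ be a field with $\cd_\ell k\leq 2$, let $E$ be a curve of genus one over $k$, and let $\Ascr$ be an Azumaya algebra on $E$ with generic fiber $A$. Suppose that $E$ has a closed point $e$ of degree prime to $\ell$ such that the index of $\Ascr(e)$ is not divisible by $\ell^2$. When $\ell=2$, it is enough that this index not be divisible by $8$. Then $\SK_1(A)_{(\ell)}=0$.

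In particular, if $k$ has characteristic zero and $\cd k\leq 2$, and if $E$ is an elliptic curve, then $\SK_1(A)=0$ for every class in $\Br(E)$ that vanishes at the origin.
\end{theorem}

\begin{proof}
The group $\SK_1(A)_{(\ell)}$ injects into its analogue over $k(e)\otimes_kk(E)$, by the transfer. We may thus assume that $e$ is rational. Put $B=\Ascr(e)$. Proposition~\ref{prop:fourier} and Corollary~\ref{cor:derived}(i) give a curve $C$ of genus one and an isomorphism
\begin{equation}\label{eq:constant}
\SK_1(A)_{(\ell)}\cong\SK_1(B\otimes_kk(C))_{(\ell)}.
\end{equation}
The right side is $\SK_1$ of the $\ell$-primary component of $B\otimes_kk(C)$. If this component has index $1$ or $\ell$, the group is zero by Wang's theorem~\cite{wang}. Otherwise $\ell=2$ and the index is $4$. By the theorem of Rost and Merkurjev~\cite[Theorem~6.6]{merkurjev}, the group then embeds in a quotient of $\Hh^4(k(C),\ZZ/2)$. This is zero because $\cd_2k(C)\leq 3$.
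\end{proof}

\begin{remark}
For an elliptic curve there is a decomposition $\Br(E)\cong\Br(k)\oplus\Hh^1(k,E)$, where the second summand consists of the classes that vanish at the origin. So every class in $\Br(E)$ differs by a constant class from one covered by the theorem. The hypothesis concerns a single fiber, and it does not bound the index or the exponent of $A$.
\end{remark}

\begin{example}
Let $E$ be a complex elliptic curve with origin $O$, let $n\geq 2$, and let $P,Q$ be a basis of $E[n]$. Choose functions $f$ and $g$ with divisors $n(P)-n(O)$ and $n(Q)-n(O)$. Over the function field of the threefold $E\times\PP^2$, consider the product of symbol algebras
$$A=(f,s)_n\otimes(g,t)_n,$$
where $s$ and $t$ are affine coordinates on $\PP^2$. This has the same shape as Platonov's examples. It has exponent $n$ and index $n^2$, as one checks over $\CC(E)((s))((t))$ using that $f^{1/n}$ and $g^{1/n}$ generate an extension of $\CC(E)$ of degree $n^2$. Put $k=\CC(s,t)$. The class of $A$ is unramified on $E_k$, because the divisors of $f$ and $g$ are divisible by $n$. It vanishes at any point of $E(\CC)$ other than $O$, $P$ and $Q$. Hence $\SK_1(A)=0$ for every $n$.
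\end{example}

By~\eqref{eq:constant}, a positive answer to the next question would prove the $\ell$-part of the conjecture for all Azumaya algebras on elliptic curves over fields with $\cd_\ell k\leq 2$.

\begin{question}\label{q:constant}
Let $B$ be a central simple algebra over a field $k$ with $\cd_\ell k\leq 2$, and let $C$ be a curve of genus one over $k$. Is $\SK_1(B\otimes_kk(C))_{(\ell)}=0$?
\end{question}

\section{Suslin's conjecture for noncommutative projective spaces}\label{sec:projective}

The method also applies to ramified algebras. Let $R=\bigoplus_{j\geq 0}R_j$ be a graded domain with $R_0=k$. Assume that $R$ is a finite module over a central graded subalgebra $Z$ that is finitely generated over $k$. Inverting the nonzero homogeneous elements of $Z$ gives a graded division ring $Q$. Its degree zero part $D=Q_0$ is the function skew field of $R$. When $R$ has finite global dimension, one regards it as the homogeneous coordinate ring of a noncommutative, possibly weighted, projective space of dimension $\dim Z-1$.

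\begin{theorem}\label{thm:projective}
If $R$ has finite global dimension and $2\leq\dim Z\leq 4-\cd_\ell k$, then $\SK_1(D)_{(\ell)}=0$.
\end{theorem}

For example, let $R$ be the four-dimensional Sklyanin algebra of a complex elliptic curve and a point of finite order not dividing $4$. It is a domain of global dimension $4$ with the Hilbert series of a polynomial ring in four variables~\cite{smith-stafford}, and it is finite over its center~\cite{smith-tate}. So $\SK_1(D)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
Let $\Mscr$ be the category of finitely generated $\ZZ$-graded right $R$-modules, with maps of degree zero. The ring $R$ is noetherian and flat over $k$, and $k$ has finite Tor-dimension over $R$. Under these hypotheses, Quillen's theorem on graded rings~\cite[Section~6, Theorem~6]{quillen} says that the functors $V\mapsto V\otimes_kR(j)$ induce an equivalence
$$\bigoplus_{j\in\ZZ}\K(k)\simeq\K(\Mscr).$$
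Quillen treats nonnegatively graded modules, and the version here follows by taking the union over shifts. Since $\cd_\ell k\leq 2$, Proposition~\ref{prop:fields}(ii) gives $\pi_1\delta\K(\Mscr)=0$.

We compute the same group with Lemma~\ref{lem:filtration}. Let $\Mscr_i\subseteq\Mscr$ consist of the modules whose support in $\Spec Z$ has dimension at most $i$, and put $r=\dim Z$. The objects of $\Mscr_0$ have finite length, and the simple ones have endomorphism ring $k$.

For $i\geq 1$, the quotient $\Mscr_i/\Mscr_{i-1}$ is a direct sum indexed by the homogeneous primes $\pfrak\subset Z$ with $\dim Z/\pfrak=i$. The summand at $\pfrak$ is the category of finite length graded modules over the localization of $R$ at the homogeneous elements of $Z\smallsetminus\pfrak$. A simple object there is killed by $\pfrak$, so it is a finite module over the graded fraction field of $Z/\pfrak$. This graded field has the form $\kappa[u^{\pm 1}]$, where $u$ has positive degree and $\kappa$ has transcendence degree $i-1$ over $k$. The degree zero endomorphisms of the simple object form a finite-dimensional $\kappa$-algebra. Its center has $\ell$-cohomological dimension at most $\cd_\ell k+i-1$, which is at most $2$ for $i<r$ and at most $3$ for $i=r$.

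Thus Lemma~\ref{lem:filtration} applies. The module $Q$ is a simple object of $\Mscr_r/\Mscr_{r-1}$ with endomorphism ring $D$. It follows that $\SK_1(D)_{(\ell)}$ is a direct summand of $\pi_1\delta\K(\Mscr)=0$.
\end{proof}

\end{document}
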